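\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Tr}{Trace}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of isothermal rigidity]{A direct proof of rigidity in generalized isothermal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles, Carrapatoso and Hillairet proved that, for the generalized isothermal Euler, Korteweg and quantum Navier--Stokes equations, the rescaled density of a global weak solution converges to a universal Gaussian. We give a short proof of their theorem, under the same assumptions. Testing the momentum equation against one fixed vector field yields a scalar identity, and the Cauchy--Schwarz inequality then shows that every limit profile solves $\nabla R+2yR=0$. The argument uses no Fokker--Planck equation, no change of time variable and no space-time compactness.
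\end{abstract}

\maketitle

\section{Introduction}

For a compressible fluid in $\R^d$, $d\ge1$, with capillarity $\eps\ge0$ and viscosity $\nu\ge0$, consider the system
\begin{equation}\label{eq:NSK}
\left\{
\begin{aligned}
&\partial_t\rho+\DIV(\rho u)=0,\\
&\partial_t(\rho u)+\DIV(\rho u\otimes u)+\nabla P(\rho)
=\frac{\eps^2}{2}\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)+\nu\DIV(\rho Du),
\end{aligned}
\right.
\end{equation}
in which $Du$ is the symmetrized gradient. Its energy is
\begin{equation}\label{eq:E}
E(t)=\int_{\R^d}\Big(\frac12\rho|u|^2+\frac{\eps^2}{2}|\nabla\sqrt\rho|^2+F(\rho)\Big)\dd x,
\qquad F(\rho)=\rho\int_1^\rho\frac{P(\sigma)}{\sigma^2}\,\dd\sigma.
\end{equation}
When $\eps=\nu=0$ and $P(\rho)=\rho^\gamma$ with $1<\gamma\le1+2/d$, the small expanding solutions of Serre \cite{Serre} spread over distances of order $t$, with a large variety of asymptotic profiles. Carles, Carrapatoso and Hillairet \cite{CCH} discovered that this freedom disappears when $P'(0)>0$, for instance for the isothermal law $P(\rho)=\kappa\rho$. Informally, their main result is the following (see Theorem~\ref{theo:main} for the full statement).

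\begin{theorem}[From \cite{CCH}]\label{theo:loose}
Let $P$ be convex, with $\kappa=P'(0)>0$. There is a function $\tau(t)\sim2t\sqrt{\kappa\ln t}$ such that any global weak solution of \eqref{eq:NSK} obeying the natural a priori bounds satisfies, as $t\to\infty$,
\[
\tau(t)^d\rho\big(t,\tau(t)y\big)\rightharpoonup\frac{\|\rho_0\|_{L^1}}{\pi^{d/2}}\,e^{-|y|^2}
\quad\text{weakly in }L^1(\R^d).
\]
\end{theorem}

The proof in \cite{CCH} adapts the work of Carles and Gallagher \cite{CG} on the logarithmic Schr\"odinger equation; see also the survey \cite{Carles}. The momentum is first eliminated, which leaves an equation of second order in time for the rescaled density. In a new time variable $s\sim\frac14\ln\ln t$, translates of this density converge weakly in space-time to a solution of a Fokker--Planck equation. That solution is shown to be stationary, and is identified by the convergence theorem of \cite{AMTU}. For the Schr\"odinger equation, Ferriere \cite{Ferriere} made this reduction quantitative through estimates on the Fokker--Planck semigroup, and obtained a sharp rate in Wasserstein distance. The recent work reported in \cite{CCF} starts from the same reduction.
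\smallbreak

Our purpose is to show that the reduction can be skipped. Let $R$ and $J$ be the rescaled density and momentum, fix a test field $\phi$, and set
\[
X(t)=\int R\,(\DIV\phi-2y\cdot\phi)\,\dd y,\qquad Y(t)=\int J\cdot\phi\,\dd y.
\]
It is enough to prove that $X(t)\to0$, since the only solutions of $\nabla R+2yR=0$ are the multiples of $e^{-|y|^2}$. Up to a remainder, the momentum equation says that $\dot Y=\kappa X$, while the scaling obeys $\ddot\tau=2\kappa/\tau$. Hence $X$ cancels in the derivative of
\[
\dot\tau X-\frac{2}{\tau}Y.
\]
What is left of this derivative is controlled by the dissipation, and its integral is $o(\dot\tau)$ by the Cauchy--Schwarz inequality. As $Y/\tau$ is bounded, $X$ tends to zero.
\smallbreak

Several ingredients are borrowed. The scaling and the pseudo-energy come from \cite{CG,CCH}. So do the short computations for the first two moments, which we include to make the proof complete; for a constant field $\phi$, the cancellation above is the one used there for the center of mass. The operator $\phi\mapsto\DIV\phi-2y\cdot\phi$ is the one by which Stein \cite{Stein} characterizes the Gaussian law. Identifying a large time limit through the static equation is classical for viscous fluids driven by a potential force, see e.g.\ \cite{NS}. The contribution of this note is the use of the identity \eqref{eq:key}, for arbitrary $\phi$, in place of the Fokker--Planck analysis. We do not address the compactness and existence of weak solutions, which are separate questions, treated in \cite[Section~4]{CCH} and \cite{CCH2}.
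\smallbreak

Section~\ref{sec:weak} contains the definitions and the precise statement, and Section~\ref{sec:proof} the proof. Two appendices deal with points of low regularity, so that exactly the solutions and pressure laws of \cite{CCH} are covered. No result from the papers quoted above is used in the proofs.

\section{Weak solutions and their asymptotic behavior}\label{sec:weak}

\subsection{Rescaled form of \eqref{eq:NSK}}

We work with the class of pressure laws of \cite{CCH}.

\begin{hyp}\label{hyp:P}
The function $P\in C^1([0,\infty))\cap C^2(0,\infty)$ is nonnegative and convex, and $\kappa:=P'(0)>0$.
\end{hyp}

Only $\nabla P(\rho)$ enters the equations, so we normalize $P(0)=0$.

\begin{lemma}\label{lem:tau}
The solution of $\ddot\tau=2\kappa/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$, exists for all $t\ge0$. Both $\tau$ and $\dot\tau$ increase to infinity, and
\begin{equation}\label{eq:tau}
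\dot\tau^2=4\kappa\ln\tau.
\end{equation}
As $t\to\infty$, we have $\tau\sim t\dot\tau$ and $\dot\tau\sim2\sqrt{\kappa\ln t}$.
\end{lemma}

\begin{proof}
While it exists, $\tau$ is convex and increasing, so $0<\ddot\tau\le2\kappa$. Thus $\tau$ is global and unbounded. Multiplying the equation by $\dot\tau$ gives \eqref{eq:tau}, whence $\dot\tau\to\infty$. Then $(\tau/\dot\tau)'=1-2\kappa/\dot\tau^2\to1$, so $\tau\sim t\dot\tau=2t\sqrt{\kappa\ln\tau}$. Taking logarithms, $\ln\tau\sim\ln t$.
\end{proof}

Let $\Gamma(y)=e^{-|y|^2}$ and $\theta=\pi^{-d/2}\|\rho_0\|_{L^1}>0$. Define $(R,U)$ by
\begin{equation}\label{eq:scaling}
\rho(t,x)=\frac{\theta}{\tau^d}R(t,y),\qquad
u(t,x)=\frac1\tau U(t,y)+\dot\tau y,\qquad y=\frac x\tau,
\end{equation}
so that $\int R(0)=\int\Gamma=\pi^{d/2}$. From now on, integrals without further indication are over $y\in\R^d$, and $\jy=(1+|y|^2)^{1/2}$. The basic unknowns are $\sqrt R$ and $m=\sqrt R\,U$. We write
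\[
J=RU=\sqrt R\,m,\qquad
\Pi=\frac{\tau^d}{\theta}P\Big(\frac{\theta R}{\tau^d}\Big)-\kappa R.
\]
The nonlinear part $\Pi$ of the pressure is nonnegative, by convexity. The notion of solution in \cite{CCH} is as follows.

\begin{definition}\label{def:weak}
A global weak solution of the rescaled system is a pair $(\sqrt R,m)$, with $\sqrt R\ge0$ and $m=0$ a.e.\ on $\{R=0\}$, for which there is a tensor $\mathbb T_N$, with symmetric part $\mathbb S_N$, such that:
\begin{itemize}
\item[i)] For every $T>0$,
\[
\jy\sqrt R,\ m,\ (\eps+\nu)\nabla\sqrt R\in L^\infty(0,T;L^2),\quad
\eps\sqrt\nu\,\nabla^2\sqrt R,\ \sqrt\nu\,\mathbb T_N\in L^2(0,T;L^2).
\]
\item[ii)] With $\mathbb S_K=\sqrt R\,\nabla^2\sqrt R-\nabla\sqrt R\otimes\nabla\sqrt R$,
\begin{multline*}
\partial_tJ+\frac1{\tau^2}\DIV(m\otimes m)+2\kappa yR+\nabla(\kappa R+\Pi)\\
=\frac1{\tau^2}\DIV\Big(\nu\sqrt R\,\mathbb S_N+\frac{\eps^2}2\mathbb S_K\Big)+\frac{\nu\dot\tau}{\tau}\nabla R.
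\end{multline*}
\item[iii)] If $\eps=\nu=0$, then $\tau^2\partial_tR+\DIV J=0$. If $\eps+\nu>0$, then
\begin{equation}\label{eq:sqrt}
\tau^2\partial_t\sqrt R+\DIV m=\tfrac12\Tr\mathbb T_N,\qquad
\sqrt R\,\mathbb T_N=\nabla J-2m\otimes\nabla\sqrt R.
\end{equation}
\end{itemize}
\end{definition}

The equations hold in the sense of distributions on $(0,\infty)\times\R^d$. For them to be meaningful, it is understood that $\Pi$, $\mathbb T_N$ and $\sqrt R\,\mathbb T_N$ are locally integrable. As usual, values at a given time refer to $R$ and $J$ as continuous functions of $t\in[0,\infty)$ with values in distributions.

In all cases, a weak solution satisfies
\begin{equation}\label{eq:RJ}
\left\{
\begin{aligned}
&\partial_tR+\frac1{\tau^2}\DIV J=0,\\
&\partial_tJ+\kappa(\nabla R+2yR)+\DIV\mathbb F+\nabla\Pi=\frac{\eps^2}{4\tau^2}\nabla\Delta R,
\end{aligned}
\right.
\end{equation}
where
\[
\mathbb F=\frac1{\tau^2}\Big(m\otimes m+\eps^2\nabla\sqrt R\otimes\nabla\sqrt R-\nu\sqrt R\,\mathbb S_N\Big)-\frac{\nu\dot\tau}{\tau}R\,\mathrm I_d.
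\]
The first equation follows from \eqref{eq:sqrt} by the chain rule (Appendix~\ref{app:cont}). The second follows from $\mathbb S_K=\frac12\nabla^2R-2\nabla\sqrt R\otimes\nabla\sqrt R$. We shall only use the equations in the form \eqref{eq:RJ}.

The pseudo-energy and its dissipation are
\begin{align*}
\cE(t)&=\frac1{2\tau^2}\int\big(|m|^2+\eps^2|\nabla\sqrt R|^2\big)+\kappa\int R\,(|y|^2+\ln R)
+\frac{\tau^d}{\theta}\int G\Big(\frac{\theta R}{\tau^d}\Big),\\
\cD(t)&=\frac{\dot\tau}{\tau^3}\int\big(|m|^2+\eps^2|\nabla\sqrt R|^2\big)
+d\,\theta\,\frac{\dot\tau}{\tau}\int\Pi+\frac{\nu}{\tau^4}\int|\mathbb S_N|^2,
\end{align*}
where $G\ge0$ is given by $G(0)=G'(0)=0$ and $G''(\sigma)=(P'(\sigma)-\kappa)/\sigma$.

\subsection{Main result: large time behavior of the rescaled density}

The following statement is the main theorem of \cite{CCH} (Section~2.2 there). Point (b) and Lemma~\ref{lem:tau} give Theorem~\ref{theo:loose}.

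\begin{theorem}\label{theo:main}
Let $d\ge1$ and $\eps,\nu\ge0$. Under Assumption~\ref{hyp:P}, consider a global weak solution such that $\int R(t)=\int R(0)=\pi^{d/2}$ for all $t\ge0$, and $\sup_{t\ge0}\cE(t)<\infty$. Then the following holds as $t\to\infty$.
\begin{itemize}
\item[(a)] If $\int yR$ and $\int RU$ both vanish at $t=0$, they vanish for all time. Otherwise,
\[
\int yR(t,y)\,\dd y\to0\quad\text{and}\quad\Big|\int (RU)(t,y)\,\dd y\Big|\to\infty.
\]
\item[(b)] If $\int_0^\infty\cD(t)\,\dd t<\infty$, then $R(t)\rightharpoonup\Gamma$ weakly in $L^1(\R^d)$.
\item[(c)] If the energy \eqref{eq:E} satisfies $E(t)=o(\ln t)$, then
\begin{equation}\label{eq:second}
\int|y|^2R(t,y)\,\dd y\to\int|y|^2\Gamma(y)\,\dd y=\frac d2\pi^{d/2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:extra}
The proof gives slightly more: \eqref{eq:second} also holds under the assumption of (b), with no condition on $E$. See Remark~\ref{rem:second}.
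\end{remark}

\section{From one test function to Theorem~\ref{theo:main}}\label{sec:proof}

We fix a solution as in Theorem~\ref{theo:main}. Constants $C$ may depend on this solution and on the parameters, but not on time.

\subsection{An exact identity}

For $\phi\in C_c^\infty(\R^d;\R^d)$, put
\[
\psi=\DIV\phi-2y\cdot\phi,\qquad X(t)=\int R\psi,\qquad Y(t)=\int J\cdot\phi.
\]
Test the two equations in \eqref{eq:RJ} against $\psi$ and $\phi$ respectively. We find that $X$ and $Y$ are locally absolutely continuous on $(0,\infty)$, with
\begin{equation}\label{eq:XY}
\dot X=\frac1{\tau^2}\int J\cdot\nabla\psi,\qquad \dot Y=\kappa X+r,
\end{equation}
where
\begin{equation}\label{eq:r}
r(t)=\int\Big(\mathbb F:\nabla\phi+\Pi\DIV\phi-\frac{\eps^2}{4\tau^2}R\,\Delta\DIV\phi\Big).
\end{equation}
Since $\ddot\tau X=2\kappa X/\tau$, the product rule gives
\begin{equation}\label{eq:key}
\frac{\dd}{\dd t}\Big(\dot\tau X-\frac2\tau Y\Big)
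=\frac{\dot\tau}{\tau^2}\int J\cdot(\nabla\psi+2\phi)-\frac{2r}{\tau}.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}}

We first record the bounds contained in $\sup\cE<\infty$.

\begin{lemma}\label{lem:apriori}
For all $t\ge0$,
\begin{gather}
|\cE(t)|+\frac1{\tau^2}\int|m|^2+\int R\,\big(\jy^2+|\ln R|\big)\le C,\label{eq:apriori}\\
\int\jy|J|\le C\|m\|_{L^2}\le C\tau.\label{eq:J}
\end{gather}
\end{lemma}

\begin{proof}
For $b\ge0$, we have $-R\ln R=bR+R\ln(e^{-b}/R)\le bR+e^{-b}$. With $b=|y|^2/4$, this yields
\[
R\big(\tfrac12|y|^2+|\ln R|\big)\le R\,(|y|^2+\ln R)+2e^{-|y|^2/4}.
\]
The other terms of $\cE$ are nonnegative and the mass is constant, so \eqref{eq:apriori} follows by integration. The Cauchy--Schwarz inequality then gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textbf{(a)} Let $I_1=\int J$ and $I_2=\int yR$. These functions are continuous on $[0,\infty)$, because the region $|y|>n$ contributes at most $C\tau/n$ to each of them. We claim that
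\begin{equation}\label{eq:I}
\dot I_2=\frac{I_1}{\tau^2},\qquad\dot I_1=-2\kappa I_2.
\end{equation}
For the first relation, test the continuity equation against $y_j\chi(y/n)$, with $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and let $n\to\infty$.

For the second, use \eqref{eq:XY} with $\phi(y)=\Phi(y/n)$, where $\Phi\in C_c^\infty(\R^d;\R^d)$ and $\Phi(0)=e_j$. By dominated convergence, $Y\to I_1\cdot e_j$ and $X\to-2I_2\cdot e_j$ in $L^1_{\rm loc}(0,\infty)$. Since $\mathbb F,R\in L^1_{\rm loc}(0,\infty;L^1(\R^d))$, their contributions to \eqref{eq:r} are $O(1/n)$ in $L^1_{\rm loc}(0,\infty)$. If $d=1$, the same holds for $\Pi$, by Appendix~\ref{app:pressure}. If $d\ge2$, the pressure term vanishes for the divergence-free choice $\Phi=\partial_k(y_k\chi)e_j-\partial_j(y_k\chi)e_k$, $k\ne j$. This proves \eqref{eq:I}.

By \eqref{eq:I}, the function $(\tau I_2)'=\dot\tau I_2+I_1/\tau$ has zero derivative. With $p=I_1(0)$ and $q=I_2(0)$, we obtain, for $t>0$,
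\[
I_2(t)=\frac{tp+q}{\tau},\qquad
I_1(t)=-\dot\tau\Big[\Big(t-\frac{\tau}{\dot\tau}\Big)p+q\Big].
\]
By Lemma~\ref{lem:tau}, $t/\tau\to0$ and $\dot\tau\to\infty$. Moreover $t-\tau/\dot\tau\to\infty$, as its derivative is $2\kappa/\dot\tau^2\sim1/(2\ln t)$. Point (a) follows.
\medbreak

\noindent\textbf{(b)} Normalize the test field by $|\phi(0)|+\|\nabla\phi\|_{W^{2,\infty}}\le1$. Then $|\phi|+|\nabla\psi|\le C\jy$ and $|\psi|\le C\jy^2$, so Lemma~\ref{lem:apriori} gives
\[
|X|+\frac{|Y|}{\tau}\le C.
\]
We estimate the right hand side of \eqref{eq:key} for $t\ge1$, where $\dot\tau\ge\dot\tau(1)>0$. By \eqref{eq:J} and the definition of $\cD$,
\[
\frac{\dot\tau}{\tau^2}\Big|\int J\cdot(\nabla\psi+2\phi)\Big|
\le C\frac{\dot\tau}{\tau^2}\|m\|_{L^2}\le C\Big(\frac{\dot\tau}{\tau}\,\cD\Big)^{1/2}.
\]
In \eqref{eq:r}, the terms containing $m\otimes m$, $\nabla\sqrt R\otimes\nabla\sqrt R$ and $\Pi$ are bounded by $C\tau\cD/\dot\tau$. The term containing $\sqrt R\,\mathbb S_N$ is bounded by $C\sqrt{\cD}$, and the two others involve only the mass. Therefore
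\[
\frac{|r|}{\tau}\le C\Big(\frac{\cD}{\dot\tau}+\frac{\sqrt{\cD}}{\tau}+\frac{\dot\tau}{\tau^2}+\frac1{\tau^3}\Big)
\le C\Big(\cD+\frac{\dot\tau}{\tau^2}\Big)\in L^1(1,\infty).
\]
Now integrate \eqref{eq:key} over $[T,t]$, with $1\le T\le t$. The Cauchy--Schwarz inequality yields
\[
\dot\tau(t)|X(t)|\le C\dot\tau(T)+C\sqrt{\ln\tau(t)}\,\Big(\int_T^\infty\cD\Big)^{1/2}.
\]
By \eqref{eq:tau}, $\sqrt{\ln\tau}$ is a constant multiple of $\dot\tau$, so
\begin{equation}\label{eq:final}
\Big|\int R(t,y)\,(\DIV\phi-2y\cdot\phi)\,\dd y\Big|
\le C\,\frac{\dot\tau(T)}{\dot\tau(t)}+C\Big(\int_T^\infty\cD\Big)^{1/2}.
\end{equation}
Letting $t\to\infty$ and then $T\to\infty$, we conclude that $X(t)\to0$. By linearity, this holds for every test field $\phi$.

By \eqref{eq:apriori}, the family $(R(t))_{t\ge0}$ is bounded in $L^1(\R^d)$, tight and uniformly integrable. Such a family is relatively sequentially compact for the weak topology of $L^1(\R^d)$ (Dunford--Pettis theorem). Let $R_\infty$ be its weak limit along some sequence $t_n\to\infty$. We have just shown that $\nabla R_\infty+2yR_\infty=0$, that is, $\nabla(e^{|y|^2}R_\infty)=0$, in the sense of distributions. Since $\int R_\infty=\int\Gamma$, we get $R_\infty=\Gamma$, and (b) is proved.
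\medbreak

\noindent\textbf{(c)} The functions $F(\rho)$ and $\kappa\rho\ln\rho+G(\rho)$ vanish at $0$ and have the same second derivative $P'(\rho)/\rho$, so they differ by a multiple of $\rho$. Inserting \eqref{eq:scaling} into \eqref{eq:E} and using the conservation of mass, we find
\[
\frac E\theta=\frac{\dot\tau^2}{2}\int|y|^2R-\kappa d\,\pi^{d/2}\ln\tau
+\frac{\dot\tau}{\tau}\int y\cdot J+\cE-\kappa\int|y|^2R+\text{const}.
\]
In view of \eqref{eq:tau} and Lemma~\ref{lem:apriori}, this reads
\[
\frac E\theta=\frac{\dot\tau^2}{2}\Big(\int|y|^2R-\frac d2\pi^{d/2}\Big)+O(1+\dot\tau).
\]
Dividing by $\dot\tau^2\sim4\kappa\ln t$ gives \eqref{eq:second}.
\end{proof}

\begin{remark}\label{rem:second}
The constant in \eqref{eq:final} is the same for all normalized fields. Up to a factor independent of $n\ge1$, these include $\phi(y)=y\chi(y/n)$. Letting $n\to\infty$ at fixed $t$, dominated convergence shows that \eqref{eq:final} holds for $\phi(y)=y$. Hence $\int R(t)\,(d-2|y|^2)\to0$ under the assumption of (b), as announced in Remark~\ref{rem:extra}.
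\end{remark}

\appendix

\section{On the continuity equation}\label{app:cont}

Let $\eps+\nu>0$. We check that \eqref{eq:sqrt} implies the first equation in \eqref{eq:RJ}, a fact also noted in \cite{CCH}. Write $a=\sqrt R$ and $h=\Tr\mathbb T_N$, and let $\beta(s)=2k^2(1-\cos(s/k))$. Mollify the first equation of \eqref{eq:sqrt} in $y$, multiply by $\beta'$ of the mollified $a$, and remove the mollification. Since $\beta'$ and $\beta''$ are bounded, $a,\nabla a,m\in L^2_{\rm loc}$ and $h\in L^1_{\rm loc}$, we get
\[
\tau^2\partial_t\beta(a)+\DIV\big(\beta'(a)m\big)=\beta''(a)\,m\cdot\nabla a+\tfrac12\beta'(a)h.
\]
As $k\to\infty$, the functions $\beta(a)$, $\beta'(a)$, $\beta''(a)$ converge to $a^2$, $2a$, $2$, and are dominated by these limits. Thus
\[
\tau^2\partial_tR+2\DIV J=2m\cdot\nabla a+ah.
\]
The trace of the second relation in \eqref{eq:sqrt} shows that the right hand side equals $\DIV J$.

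\section{On the pressure in dimension one}\label{app:pressure}

The proof of (a) uses that $\Pi\in L^1((t_0,t_1)\times\R)$ for $0<t_0<t_1$ when $d=1$. This is immediate if $\cD$ is locally integrable, or if $P(\sigma)\le C(\sigma+G(\sigma))$, as for finite sums of powers. However, (a) makes no assumption on $\cD$, and Assumption~\ref{hyp:P} allows $P(\sigma)=e^\sigma-1$, for which this inequality fails. The following argument covers all cases.

For each $A>0$, we have $\Pi\le P'(\theta A)R$ on $\{R\le A\}$. If $\eps+\nu>0$, then $R$ is bounded on $(t_0,t_1)\times\R$, since $H^1(\R)\subset L^\infty(\R)$, and we are done. If $\eps=\nu=0$, it suffices to show that $R\Pi$ is integrable. We use the classical multiplier given by a primitive of the density (see e.g.\ \cite{Lions}).

With $Q=\tau^{-2}m^2+\kappa R+\Pi\ge0$, the momentum equation is
\[
\partial_tJ+\partial_yQ=-2\kappa yR.
\]
Hence $y\mapsto\int_{t_0}^{t_1}Q\,\dd t$ has its derivative in $L^1(\R)$, and is bounded. Denote by a subscript $\delta$ the convolution in $y$ with a nonnegative mollifier, and let $N=\int_{-\infty}^yR_\delta$. Then $0\le N\le\sqrt\pi$ and $\partial_tN=-\tau^{-2}J_\delta$, so
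\[
\partial_t(NJ_\delta)+\partial_y(NQ_\delta)+2\kappa N\,(yR)_\delta
=R_\delta Q_\delta-\tau^{-2}J_\delta^2\ge R_\delta\Pi_\delta,
\]
because $J_\delta^2\le R_\delta\,(m^2)_\delta$ by the Cauchy--Schwarz inequality. By Lemma~\ref{lem:apriori} and the bound on $\int_{t_0}^{t_1}Q\,\dd t$, the integral of the left hand side over $(t_0,t_1)\times(-n,n)$ is bounded independently of $n$ and $\delta$. Fatou's lemma gives $R\Pi\in L^1((t_0,t_1)\times\R)$.

\end{document}
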